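\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\P{{\mathbf P}}
\def\L{{\mathscr L}}
\def\H{{\mathscr H}}
\def\M{{\mathscr M}}
\def\X{{\mathscr X}}
\def\Y{{\mathscr Y}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Fam}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[A short proof of Couvreur's bound]{A short proof of Couvreur's bound on
the number of rational points of projective varieties over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Couvreur's upper bound on the number of
$\F_q$--points of a projective variety in terms of the dimensions and degrees
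of its irreducible components. The proof estimates the density of the variety
outside a maximal linear subvariety of one component, and its only external
input is B\'ezout's theorem for a hyperplane section. It yields the sharper
inequality for non equidimensional varieties that Couvreur left as an open
question.
\end{abstract}

\maketitle

\section*{Introduction}

Dimension and degree are enough to bound the number of rational points of a
variety over a finite field. Write $\pi_j=|\P^j(\F_q)|$, with $\pi_j=0$ for
$j<0$. An irreducible variety of dimension $d$ and degree $\delta$ has at most
$\delta q^d$ rational points if it is affine, and at most $\delta\pi_d$ if it
is projective; see \cite[\S 12]{GL} and \cite[\S 2]{LR}. The projective
estimate is not the best possible in small codimension. For a hypersurface
$\X\subseteq\P^n$, Serre \cite{Serre} and S{\o}rensen \cite{Sorensen} lowered
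it to
$$
|\X(\F_q)|\leq \delta q^{n-1}+\pi_{n-2}.
$$
Other proofs of this inequality are due to Datta and Ghorpade \cite{DG} and to
Beelen, Datta and Ghorpade \cite{BDG}. Thas \cite{Thas}, and then Homma and Kim
\cite[Theorem 3.2]{HK}, gave bounds that also involve the largest dimension of
a linear subvariety of the hypersurface.

In arbitrary codimension, Couvreur \cite[Theorem 3.1]{C} proved that a variety
$\X\subseteq\P^n$ whose irreducible components have dimensions $d_i<n$ and
degrees $\delta_i$ satisfies
\begin{equation}\label{eq:couvreur}
|\X(\F_q)|\leq\sum_{i}\delta_i(\pi_{d_i}-\pi_{2d_i-n})+\pi_{2D-n},
\qquad D=\max_i d_i .
\end{equation}
This settled a conjecture of Ghorpade and Lachaud \cite[Conjecture 12.2]{GL}.
Couvreur also asked whether $\pi_{2d_i-n}$ can be replaced by $\pi_{d_i+D-n}$
\cite[Question 1]{C}, and showed that it can for unions of linear varieties. We
know of no other proof of \eqref{eq:couvreur}, and of no earlier answer to the
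question.

The difficulty with \eqref{eq:couvreur} is that the term $\pi_{2D-n}$ is
allowed only once, so the bounds for the separate components cannot be added.
The induction in \cite{C} therefore carries the whole variety along. It passes
through five configurations, according to which components are linear and which
lie in a hyperplane, and it uses two incidence graphs, the affine bound and an
auxiliary numerical lemma.

In the present paper we use an estimate that can be added over the components.
Outside a linear subvariety $\L$, an irreducible variety of degree $\delta$ and
codimension $c$ contains a proportion at most $\delta/q^c$ of the rational
points. If $\L$ is a maximal linear subvariety of it, the proportion is at most
$(\delta-1)/q^c$. Both statements come from one induction, in which we average
over hyperplanes. We then take $\L$ maximal in a component of largest dimension
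and sum. The unit saved on that component gives \eqref{eq:couvreur}, and in
fact a positive answer to Couvreur's question. Linear components need no
separate treatment, and no earlier bound on rational points is assumed.

Two ingredients are borrowed. Averaging over hyperplanes is Serre's method
\cite{Serre}. It is applied to one irreducible component at a time in the
proofs of the bound $\delta\pi_d$ in \cite{GL,LR,DG2}, and our induction has
the same shape as these. Counting outside a largest linear subvariety, and
observing that the resulting bound grows with its dimension, is the method of
Homma and Kim \cite[\S 3]{HK} for hypersurfaces, which builds on \cite{Thas}.
What we add is that their factor $\delta-1$ persists in every codimension, and
that this implies \eqref{eq:couvreur}.

The density estimate is proved in Section~\ref{sec:density}. The main theorem
is stated in Section~\ref{sec:main} and deduced in Section~\ref{sec:proof}.
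Section~\ref{sec:optimal}, which the proof does not need, gives cases of
equality.

\section{Notation and definitions}

\subsection{Varieties}
We write $\P^n$ for the projective space of dimension $n$ over $\F_q$. A
\emph{variety} is a reduced closed subscheme of $\P^n$. Irreducibility always
refers to the field $\F_q$, and intersections carry their reduced structure.
The \emph{degree} of an irreducible variety of dimension $d$ is the positive
integer $\delta$ such that its Hilbert polynomial has leading term
$\delta t^d/d!$. A subvariety of a hyperplane $\H\simeq\P^{n-1}$ has the same
degree in $\H$ as in $\P^n$.

\subsection{Linear subvarieties}
All linear subvarieties, and in particular all hyperplanes, are defined over
$\F_q$. The empty set counts as a linear subvariety of dimension $-1$. A linear
subvariety $\L$ is \emph{maximal in} a variety $\Y$ if $\L\subseteq\Y$ and no
linear subvariety strictly containing $\L$ lies in $\Y$. Such an $\L$ exists
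for every $\Y$. It is empty exactly when $\Y$ has no rational point.

\subsection{Hyperplane sections}
We use the following textbook fact \cite[Chapter I, Theorems 7.2 and 7.7]{H}.

\medskip
\noindent\textbf{B\'ezout's theorem.} \emph{Let $\Y$ be an irreducible variety
of dimension $d\geq1$ and degree $\delta$, and let $\H$ be a hyperplane not
containing $\Y$. Then $\Y\cap\H$ is nonempty, its irreducible components have
dimension $d-1$, and their degrees sum to at most $\delta$.}
\medskip

The reference works over an algebraically closed field. To get the statement
over $\F_q$, apply it to the geometric components of $\Y$. Their degrees sum to
$\delta$ and they are Galois conjugate, so none of them lies in $\H$.

\subsection{Rational points}
For a locally closed subset $S\subseteq\P^n$, let $N(S)=|S(\F_q)|$. As above,
$\pi_j=1+q+\cdots+q^j$ for $j\geq0$ and $\pi_j=0$ for $j<0$. Thus, if $\L$ is
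linear of dimension $m<n$, then
\begin{equation}\label{eq:complement}
N(\P^n\setminus\L)=\pi_n-\pi_m=q^n+\cdots+q^{m+1}.
\end{equation}

\section{The complement of a linear subvariety}\label{sec:density}

\begin{prop}\label{prop:density}
Let $\Y\subseteq\P^n$ be an irreducible variety of dimension $d$ and degree
$\delta$, and let $\L\subsetneq\P^n$ be a linear subvariety. Set $\eps=1$ if
$\L$ is maximal in $\Y$, and $\eps=0$ otherwise. Then
$$
\frac{N(\Y\setminus\L)}{N(\P^n\setminus\L)}\leq(\delta-\eps)\,q^{d-n}.
$$
\end{prop}

\begin{proof}
We use induction on $n$. We may assume that $\Y\setminus\L$ has a rational
point. If $d=0$, which covers the case $n=0$, then $\Y$ is this point. Hence
$\eps=0$, and the claim follows from $N(\P^n\setminus\L)\geq q^n$.

Let $d\geq1$ and $m=\dim\L$. If $m\leq n-2$, let $\Fam$ be the set of
hyperplanes containing $\L$. If $m=n-1$, let $\Fam$ be the set of hyperplanes
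other than $\L$. This family has three properties.
\begin{enumerate}[(i)]
\item Every rational point outside $\L$ lies on the same positive number of
members of $\Fam$, namely $\pi_{n-m-2}$ or $\pi_{n-1}$ respectively.
\item The number $N(\H\setminus\L)$ is the same for all $\H\in\Fam$, namely
$q^{n-1}+\cdots+q^{m+1}$ or $q^{n-1}$ respectively. It is positive and at most
$N(\P^n\setminus\L)/q$.
\item If $\eps=1$, every member of $\Fam$ contains $\L$. Indeed, otherwise $\L$
would be a hyperplane strictly contained in the irreducible variety $\Y$. Then
$\Y=\P^n$, in which $\L$ is not maximal.
\end{enumerate}
We apply the induction hypothesis inside members $\H$ of $\Fam$, with the
linear subvariety $\L\cap\H$. By (iii), this is $\L$ itself when $\eps=1$.

If some $\H\in\Fam$ contains $\Y$, the induction hypothesis and (ii) give
$$
N(\Y\setminus\L)\leq(\delta-\eps)\,q^{d-(n-1)}N(\H\setminus\L)
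\leq(\delta-\eps)\,q^{d-n}N(\P^n\setminus\L).
$$

Otherwise, B\'ezout's theorem applies to every $\H\in\Fam$. If $\eps=1$, then
$\L$ lies in some irreducible component of $\Y\cap\H$, and it is maximal there
because it is maximal in $\Y$. Summing the induction hypothesis over the
components of $\Y\cap\H$, we obtain
$$
\frac{N((\Y\cap\H)\setminus\L)}{N(\H\setminus\L)}
\leq(\delta-\eps)\,q^{(d-1)-(n-1)}=(\delta-\eps)\,q^{d-n}.
$$
By (i) and (ii), the average of the left hand side over $\H\in\Fam$ is
$N(\Y\setminus\L)/N(\P^n\setminus\L)$.
\end{proof}

When $\L$ is a hyperplane, the proposition gives the classical affine bound
$N(\Y\setminus\L)\leq\delta q^d$. The classical projective bound follows by a
standard argument (see for instance \cite[\S 3.2]{Liu}), which we recall.

\begin{cor}\label{cor:classical}
An irreducible variety $\Y\subseteq\P^n$ of dimension $d$ and degree $\delta$
satisfies $N(\Y)\leq\delta\pi_d$.
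\end{cor}

\begin{proof}
This is clear for $d=0$. For $d\geq1$, take a coordinate hyperplane $\H$ not
containing $\Y$. Then $N(\Y\setminus\H)\leq\delta q^d$ by
Proposition~\ref{prop:density}, and $N(\Y\cap\H)\leq\delta\pi_{d-1}$ by
B\'ezout's theorem and induction on $d$.
\end{proof}

\section{The projective case}\label{sec:main}

We now state the main theorem. It is the inequality proposed in
\cite[Question 1]{C}.

\begin{thm}\label{thm:main}
Let $\X\subseteq\P^n$ be a variety with irreducible components
$\X_1,\ldots,\X_r$, of dimensions $d_1,\ldots,d_r<n$ and degrees
$\delta_1,\ldots,\delta_r$. Let $D=\max_i d_i$. Then
\begin{equation}\label{eq:main}
|\X(\F_q)|\leq\sum_{i=1}^r\delta_i(\pi_{d_i}-\pi_{d_i+D-n})+\pi_{2D-n}.
\end{equation}
\end{thm}

\begin{cor}[{Couvreur \cite[Theorem 3.1]{C}}]\label{cor:couvreur}
Under the same hypotheses,
$$
|\X(\F_q)|\leq\sum_{i=1}^r\delta_i(\pi_{d_i}-\pi_{2d_i-n})+\pi_{2D-n}.
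$$
In particular, an equidimensional variety of dimension $d<n$ and degree
$\delta=\sum_i\delta_i$ has at most $\delta(\pi_d-\pi_{2d-n})+\pi_{2d-n}$
rational points.
\end{cor}

\begin{proof}
Since $d_i\leq D$, we have $\pi_{2d_i-n}\leq\pi_{d_i+D-n}$.
\end{proof}

\begin{rem}
As in \cite[Remark 3.2]{C}, both bounds extend to closed subschemes. Passing to
the reduced structure keeps the rational points and the dimensions of the
components, and does not increase their degrees.
\end{rem}

\section{The proof}\label{sec:proof}

Number the components so that $d_1=D$.

\subsection{Components of small dimension}
If $d_i+D<n$, the $i$-th term of the sum in \eqref{eq:main} is
$\delta_i\pi_{d_i}$, which is at least $N(\X_i)$ by
Corollary~\ref{cor:classical}. When $2D<n$, this applies to every component and
proves the theorem. When $2D\geq n$, it allows us to discard all such
components, and $\X_1$ is not among them. So we may assume that
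$d_i+D\geq n$ for all $i$. Then
\begin{equation}\label{eq:shift}
q^{d_i-n}(\pi_n-\pi_D)=q^{d_i}+\cdots+q^{d_i+D-n+1}=\pi_{d_i}-\pi_{d_i+D-n}.
\end{equation}

\subsection{Summing over the components}
Choose a linear subvariety $\L$ that is maximal in $\X_1$, and let $m\leq D$ be
its dimension. Apply Proposition~\ref{prop:density} to each component with this
same $\L$. Since $\eps=1$ for $\X_1$, we get
\begin{equation}\label{eq:theta}
\theta:=\frac{N(\X\setminus\L)}{N(\P^n\setminus\L)}
\leq\sum_{i=1}^r\delta_i\,q^{d_i-n}-q^{D-n}.
\end{equation}
Since $\L\subseteq\X$, we have
$$
N(\X)=\pi_m+\theta(\pi_n-\pi_m)\leq\pi_D+\theta(\pi_n-\pi_D).
$$
Here the inequality holds because its two sides differ by
$(1-\theta)(\pi_D-\pi_m)$, and $\theta\leq1$ by definition. Substituting
\eqref{eq:theta} and using \eqref{eq:shift} gives
$$
N(\X)\leq\pi_D+\sum_{i=1}^r\delta_i(\pi_{d_i}-\pi_{d_i+D-n})
-(\pi_D-\pi_{2D-n}),
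$$
which is \eqref{eq:main}.\qed

\begin{rem}
For a hypersurface of degree $\delta$ with $m\geq0$, inequality
\eqref{eq:theta} reads $N(\X)\leq\pi_m+(\delta-1)q^m\pi_{n-m-1}$. This is the
bound of Homma and Kim \cite[Theorem 3.2]{HK}.
\end{rem}

\section{Is the sharper bound attained?}\label{sec:optimal}

The right hand side of \eqref{eq:main} is smaller than that of
\eqref{eq:couvreur} exactly when $n-D\leq d_i<D$ for some $i$. Unions of linear
varieties attaining it are discussed in \cite[\S 5]{C}. Here is an explicit
family, obtained by shrinking the components of the flowers and spreads
considered there.

\begin{prop}
Let $n>D=d_1\geq\cdots\geq d_r\geq0$, with $2D\geq n-1$ and $r\leq q^{n-D}+1$.
Then equality holds in \eqref{eq:main} for some variety whose irreducible
components are linear of dimensions $d_1,\ldots,d_r$.
\end{prop}

\begin{proof}
Put $c=n-D$ and identify $\F_q^{n+1}$ with $W\oplus(\F_{q^c})^2$, where
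$\dim W=2D-n+1$. Take distinct one-dimensional $\F_{q^c}$--subspaces
$V_1,\ldots,V_r$ of $(\F_{q^c})^2$. For each $i$, choose an $\F_q$--subspace
$U_i\subseteq W\oplus V_i$ of dimension $d_i+1$ that contains $V_i$ or is
contained in it. Let $\L_i$ and $\M$ be the linear subvarieties of $\P^n$
corresponding to $U_i$ and $W$.

The sets $\L_i\setminus\M$ are nonempty and pairwise disjoint, so the $\L_i$
are the irreducible components of their union. Moreover, $\M\subseteq\L_1$,
$N(\M)=\pi_{2D-n}$ and $N(\L_i\setminus\M)=\pi_{d_i}-\pi_{d_i-c}$. Adding these
numbers gives the right hand side of \eqref{eq:main}.
\end{proof}

\section*{Conclusion}

Couvreur's theorem, and with it the conjecture of Ghorpade and Lachaud, follows
from one density estimate for irreducible varieties,
Proposition~\ref{prop:density}, summed over the components. The same
computation gives the sharper bound \eqref{eq:main} and so answers
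\cite[Question 1]{C} positively.

\begin{thebibliography}{99}

\bibitem{BDG}
P.~Beelen, M.~Datta and S.~R. Ghorpade.
\newblock Vanishing ideals of projective spaces over finite fields and a
projective footprint bound.
\newblock arXiv:1801.09139, 2018.

\bibitem{C}
A.~Couvreur.
\newblock An upper bound on the number of rational points of arbitrary
projective varieties over finite fields.
\newblock {\em Proc. Amer. Math. Soc.}, 144(9):3671--3685, 2016.
arXiv:1409.7544.

\bibitem{DG}
M.~Datta and S.~R. Ghorpade.
\newblock On a conjecture of Tsfasman and an inequality of Serre for the number
of points of hypersurfaces over finite fields.
\newblock arXiv:1503.03049, 2015.

\bibitem{DG2}
M.~Datta and S.~R. Ghorpade.
\newblock Remarks on Tsfasman--Boguslavsky conjecture and higher weights of
projective Reed--Muller codes.
\newblock arXiv:1603.06232, 2016.

\bibitem{GL}
S.~R. Ghorpade and G.~Lachaud.
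\newblock \'Etale cohomology, Lefschetz theorems and number of points of
singular varieties over finite fields.
\newblock {\em Mosc. Math. J.}, 2(3):589--631, 2002.

\bibitem{H}
R.~Hartshorne.
\newblock {\em Algebraic geometry}, volume~52 of {\em Graduate Texts in
Mathematics}.
\newblock Springer-Verlag, New York, 1977.

\bibitem{HK}
M.~Homma and S.~J. Kim.
\newblock Number of points of a nonsingular hypersurface in an odd-dimensional
projective space.
\newblock arXiv:1611.02371, 2016.

\bibitem{LR}
G.~Lachaud and R.~Rolland.
\newblock On the number of points of algebraic sets over finite fields.
\newblock arXiv:1405.3027, 2014.

\bibitem{Liu}
C.~Liu.
\newblock Counting multiplicities in projective varieties over a finite field.
\newblock arXiv:2611.41644, 2026.

\bibitem{Serre}
J.-P. Serre.
\newblock Lettre \`a M. Tsfasman.
\newblock {\em Ast\'erisque}, 198--200:351--353, 1991.

\bibitem{Sorensen}
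A.~B. S{\o}rensen.
\newblock On the number of rational points on codimension-1 algebraic sets in
$\P^n(\F_q)$.
\newblock {\em Discrete Math.}, 135(1--3):321--334, 1994.

\bibitem{Thas}
K.~Thas.
\newblock On the number of points of a hypersurface in finite projective space
(after J.-P. Serre).
\newblock {\em Ars Combin.}, 94:183--190, 2010.

\end{thebibliography}

\end{document}
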